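# Distribution-free checks of sparse regression models up to the sharp sparsity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan, Tang and Zhu obtain a Brownian limit for a transformed projected residual process when $s\log(p\vee n)=o(n^{1/4})$ and the design has a linear conditional mean. We construct a projected residual process with a standard Brownian limit when $s\log(p\vee n)=o(n^{1/2})$, for every sub-Gaussian design. It retains root-$n$ local power. We prove that no test can combine these properties beyond this threshold, even in logistic regression with a known standard Gaussian design.

## 1. Known results and what is new

We observe i.i.d. pairs $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$ and test
$$H_0:\ E[Y\mid X]=\mu(\beta_0^\top X)\quad\text{for some $s$-sparse }\beta_0 .$$
Put $\ell=\log(p\vee n)$.

**The source.** Tan, Tang and Zhu [TTZ, Theorem 3.1] extend the martingale transform of Khmaladze (1981) and Stute, Thies and Zhu (1998) to $p\gg n$. They assume the Lasso rates
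$$\|\hat\beta-\beta_0\|_1=O_P\big(s\sqrt{\log p/n}\big),\qquad \|\hat\beta-\beta_0\|_2=O_P\big(\sqrt{s\log p/n}\big),\tag{A1}$$
tail and link conditions (A2)–(A3), and the conditions below.

| | [TTZ] | This paper |
|---|---|---|
| Sparsity | $s\ell=o(n^{1/4})$ | $s\ell=o(n^{1/2})$, which is sharp |
| Dimension | $\log p=o(n^{1/5})$ | no separate condition |
| Linear conditional mean (A4) | required | not required |
| Density, smoothing, invertibility (A5)–(A8) | required | not required |
| Errors | sub-Gaussian | four moments |
| Limit | time-changed Brownian motion, right endpoint excluded | standard Brownian motion in $C[0,1]$ |
| Several directions | dependent limits | independent limits |

**Other results.**

- Janková, Shah, Bühlmann and Samworth (2020), following Shah and Bühlmann (2018), already reach sparsity of essentially the order $\sqrt n/\log p$ without (A4). They obtain a normal limit for one residual correlation, using sample splitting and the GLM variance function.
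- Van de Geer and Stucky (2016) and Mitra and Zhang (2016) give chi-squared pivots for groups of coefficients in linear models.
- Orthogonalised residual processes (Sant'Anna and Song 2019; Escanciano 2024) have non-pivotal limits and are calibrated by resampling.
- The rate $s\log p/n$ is a known barrier for inference on a coefficient when the design law is unknown (Ren, Sun, Zhang and Zhou 2015; Cai and Guo 2017).

I know of no later improvement of [TTZ], but I could not search the literature.

**New results.**

1. Theorem 1 gives the null limit in the right-hand column of the table, under unknown heteroskedasticity.
2. For linear and logistic models with conditionally sub-Gaussian errors, no sample splitting is needed, even when the direction is $\hat\beta$. This partly answers the question in Section 7 of [TTZ].
3. Under homoskedasticity, the local drift attains the classical efficient information simultaneously for all alternatives depending on the projected index (Theorem 2). No sparsity of a precision matrix or nuisance projection is assumed.
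4. The threshold $s\ell=o(\sqrt n)$ is necessary and sufficient (Theorem 3). The logistic lower bound holds for a known $N(0,I_p)$ design, so it applies even under (A4).

I borrow the idea of balancing constraints from Javanmard and Montanari (2014) and Athey, Imbens and Wager (2018), and that of orthogonal components from Durbin, Knott and Taylor (1975). The main new steps for the upper bound are Lemmas 2 and 3.

## 2. Assumptions and the statistic

All laws may depend on $n$, but the constants $c,C$ do not. The Euclidean norm is $|\cdot|$, and $X^j$ is the $j$th coordinate of $X$. We write $P_n$ for the sample average, $\|f\|_n=(P_n|f|^2)^{1/2}$ and $\|f\|=(Ef^2)^{1/2}$. The letters $N,N_i,N_i'$ denote independent standard normal variables.

We treat the null and alternatives together:
$$E[Y\mid X]=\mu(\beta_0^\top X)+\gamma L(X),\qquad 0\le\gamma\le1 .$$
The null is $\gamma=0$. Put $\varepsilon=Y-E[Y\mid X]$ and $\sigma^2(X)=E[\varepsilon^2\mid X]$.

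Given a deterministic sequence $r=r_n$, call an estimator with error $\delta$ **$r$-accurate** if
$$\sqrt\ell\,\|\delta\|_1+\sqrt n\,|\delta|^2=O_P(r).$$
Condition (A1) gives $r=s\ell/\sqrt n$.

The procedure uses $\hat\beta$ for the residuals, $\tilde\beta$ for the weights, a direction $\tilde\alpha$, and an integer $K\ge1$.

**(C1)** $\|v^\top X\|_{\psi_2}\le C|v|$ for all $v$, $E\varepsilon^4+EL^4\le C$, and $\ell^2\le n$.

**(C2)** The link $\mu$ is twice continuously differentiable. There are a convex set $\Theta\ni\beta_0$ and a function $F\ge1$, with $\sup_nEF(X)^q<\infty$ for every $q$, such that $|\mu'(\beta_0^\top x)|\le F(x)$ and
$$|\mu''(\beta^\top x)|\le F(x)\quad\text{whenever }\beta\in\Theta,\ |(\beta-\beta_0)^\top x|\le1 .$$

**(C3)** $\hat\beta,\tilde\beta\in\Theta$ are $r$-accurate for $\beta_0$, $K=n^{o(1)}$, and $K^3r\to0$.

We work in one of two modes.

**Mode I (pilot).** The pair $(\tilde\beta,\tilde\alpha)$ is independent of the sample, and $\tilde\alpha$ is otherwise arbitrary.

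**Mode II (no splitting).** We take $\tilde\beta=\hat\beta$. The direction $\tilde\alpha$ may use the same sample and is $r$-accurate for some deterministic $\alpha$. In addition, $1/F(x)\le\mu'(\beta^\top x)\le C$ for the pairs $(\beta,x)$ in (C2), and $\varepsilon$ has conditional $\psi_2$-norm at most $C$ given $X$.

The link condition of Mode II holds for the identity link. It holds for the logistic link when $|\beta_0|\le C$, with $F(x)=4e^{1+|\beta_0^\top x|}$.

### The statistic

Let $\omega_k=(k-\frac12)\pi$ and $\phi_k(t)=\sqrt2\cos(\omega_kt)$. These functions form an orthonormal basis of $L^2[0,1]$. With $\Phi$ the standard normal distribution function, set
$$H_i=\big(\phi_k(\Phi(\tilde\alpha^\top X_i))\big)_{k\le K},\qquad d_i=\mu'(\tilde\beta^\top X_i),\qquad\hat\varepsilon_i=Y_i-\mu(\hat\beta^\top X_i).$$
Let $b_i=1$ in Mode I and $b_i=d_i$ in Mode II. Choose $w_1,\dots,w_n\in\mathbb R^K$ to minimise $\|w-H\|_n^2$ subject to
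$$\max_i|b_iw_i|\le K,\qquad \max_{j\le p}\big|P_n[dX^jw]\big|\le K\sqrt{\ell/n}.\tag{1}$$
The feasible set is closed, convex and contains $0$, so there is always a unique solution.

Draw $g\sim N(0,I_K)$ independently of everything else, and put
$$S=\sqrt n\,P_n[w\hat\varepsilon]+K^{-1/2}g,\qquad \hat V=P_n[\hat\varepsilon^2ww^\top]+K^{-1}I_K .$$
The added noise replaces an invertibility assumption. Let $\hat V=\hat R\hat R^\top$ be the Cholesky factorisation, with $\hat R$ lower triangular. Define
$$\xi=\hat R^{-1}S,\qquad \mathbb W=\mathcal I\xi,\qquad(\mathcal Ix)(t)=\sum_{k\le K}x_k\int_0^t\phi_k(u)\,du .$$
The Cramér–von Mises statistic is
$$T=\int_0^1\mathbb W^2=\sum_{k\le K}\xi_k^2/\omega_k^2 .$$
At level $\tau\in(0,1)$ we reject if $T>c_\tau$, where $c_\tau$ is the upper $\tau$-quantile of $\int_0^1B^2$ and $B$ is standard Brownian motion.

## 3. Results

Let $\mathcal G$ be generated by $X_1,\dots,X_n$ and, in Mode I, the pilot. Let $d_{BL}$ be the distance between laws defined by 1-Lipschitz test functions bounded by 1.

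**Theorem 1.** Assume (C1)–(C3), either mode, and $\gamma=O(n^{-1/2})$. There are a $\mathcal G$-measurable vector $m$, equal to $0$ under $H_0$, and a random vector $\zeta$ such that, for some $c>0$,
$$|\xi-m-\zeta|=O_P(K^3r+n^{-c}),\qquad d_{BL}\big(\mathcal L(\zeta\mid\mathcal G),N(0,I_K)\big)=O_P(n^{-c}).$$
If $K\to\infty$, then $\mathbb W-\mathcal Im\Rightarrow B$ in $C[0,1]$. In particular, under $H_0$,
$$\mathbb W\Rightarrow B,\qquad P(T>c_\tau)\to\tau .$$

**Comparison with [TTZ].** Their (A2)–(A3) imply our moment and link conditions, taking $\Theta$ convex and containing the estimators. Suppose $s\ell=o(\sqrt n)$, and choose $K\to\infty$ with
$$K\le\log n,\qquad K^4s\ell=o(\sqrt n).$$
Use a pilot of $\lceil n/K\rceil$ observations, which is a vanishing fraction of the data. Condition (A1), applied to each sample, gives (C3) with $r=Ks\ell/\sqrt n$.

Thus **(A1)–(A3) and $s\ell=o(\sqrt n)$ suffice**. The single choice $K=\lceil\log\log n\rceil$ covers all $s\ell=o(\sqrt n/(\log\log n)^4)$. For the identity link and a given direction, no pilot is needed.

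**Corollary (several directions).** Fix $J$ directions $\tilde\alpha_1,\dots,\tilde\alpha_J$, each satisfying the conditions of the chosen mode, and let $J$ divide $K$. Use $\phi_k(\Phi(\tilde\alpha_j^\top X_i))$ as coordinate $(k-1)J+j$ of $H_i$, and put
$$\mathbb W_j(t)=\sum_{k\le K/J}\xi_{(k-1)J+j}\int_0^t\phi_k .$$
Under $H_0$ and the assumptions of Theorem 1 with $K\to\infty$, these processes converge jointly to independent Brownian motions. Hence the Fisher and Cauchy combinations of their $p$-values are asymptotically exact at every level.

A null limit is only useful together with power, which we consider next. Put $U=\alpha^\top X$ and $Z=\mu'(\beta_0^\top X)X$. Let $\Pi$ be the $L^2$ projection onto $\{v^\top Z:v\in\mathbb R^p\}$.

For finitely supported $\theta$, write $h_\theta=\sum_k\theta_k\phi_k(\Phi(U))$. Let $\mathcal H$ consist of the sequences $h=h_n(U)$ for which
$$\inf_\theta\limsup_n\|h-h_\theta\|=0 .$$
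By Fejér's theorem, the span of the $\phi_k$ is uniformly dense in $\{f\in C[0,1]:f(1)=0\}$. So, for bounded $|\alpha|$, the class $\mathcal H$ contains every fixed continuous function of polynomial growth. If the law of $U$ does not depend on $n$, it contains every square-integrable function of $U$.

**Theorem 2.** Assume (C1)–(C3), either mode, and $K\to\infty$. Suppose that $\tilde\alpha$ is $r$-accurate for a deterministic $\alpha$ with $|\alpha|\le C$, that $\sigma^2(X)\le\bar\sigma^2$ for a constant $\bar\sigma>0$, and that $\lambda_{\min}(EZZ^\top)\ge c$. Define $I$ in either of the following ways:

- **(a)** if $L\in\mathcal H$, let $I=\liminf\|L-\Pi L\|^2/\bar\sigma^2$;
- **(b)** for any $L$ and any $h\in\mathcal H$ with $\|\Pi h\|\to0$, let $I=\liminf\big(2E[hL]-E[\sigma^2h^2]\big)$.

Then:

1. If $\gamma=a/\sqrt n$ with $a>0$, then for every $\kappa>0$ there is a fixed $k$ such that $\sum_{j\le k}m_j^2\ge a^2(I-\kappa)$ with probability tending to one.
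2. If also $I>0$, then $\liminf P(T>c_\tau)>\tau$.
3. If $I>0$ and $\sqrt n\gamma\to\infty$, then $T\to\infty$ in probability.

The quantity $|m|^2$ is the squared Cameron–Martin norm of the drift $\mathcal Im$. For $N(0,\bar\sigma^2)$ errors, $\|L-\Pi L\|^2/\bar\sigma^2$ is the efficient Fisher information for $\gamma$ when $L$ is known and $\beta$ is an unrestricted nuisance. Our statistic does not use $L$.

The process of [TTZ] has leading term $n^{-1/2}\sum_i h_t(U_i)\varepsilon_i$ with $\Pi h_t=0$, and drift $E[h_tL]$. Suppose $h_t\in\mathcal H$, as holds when their low-dimensional laws do not vary with $n$. Then case (b), with $h$ a small multiple of $h_t$, gives $I>0$ whenever their limiting drift is nonzero.

The converse fails. Take a logistic mean, Gaussian errors, $X\sim N(0,I_p)$, $\beta_0=e_1+e_2$, $\alpha=e_1$ and $L=E[Z^1\mid U]$. Their drift is $E[h_tZ^1]=0$. But $\Pi L$ has the form $\mu'(X^1+X^2)(c_1X^1+c_2X^2)$, which tends to zero as $X^2\to\infty$. So $L\ne\Pi L$, and $I>0$ in case (a).

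For sharpness we use two testing problems, both with $U=X^1$.

**Logistic problem.** The null class $\mathcal N$ consists of logistic models with $X\sim N(0,I_p)$, $\|\beta\|_0\le s$ and $|\beta|\le2$. The alternative $Q_\gamma$ has the same design and
$$P(Y=1\mid X)=\mu(U)+\gamma\mu''(U).$$

**Linear problem.** The null class $\mathcal N$ consists of models $Y=\beta^\top X+\sigma N$ with $\|\beta\|_0\le s$, $|\beta|\le2$ and $\sigma\in[\frac12,1]$. The design is centred, has identity covariance, and satisfies $\|v^\top X\|_{\psi_2}\le3|v|$. The alternative $Q_\gamma$ has $X\sim N(0,I_p)$ and
$$Y=\gamma L+\sqrt{1-\gamma^2}\,N,\qquad L=\Phi^{-1}\big(2\Phi(|U|)-1\big).$$

**Theorem 3.** Fix $\nu\in(0,\frac12)$, and let $p\ge n$ and $2\le s\le p^{1/2-\nu}$. In each problem:

1. If $\gamma\le\nu s\log p/(4n)$ and $\gamma=o(n^{-1/4})$, every test $\varphi$, randomised or not, satisfies
$$E_{Q_\gamma}\varphi\le\sup_{P\in\mathcal N}E_P\varphi+o(1).$$
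2. There is a test with $\limsup\sup_{P\in\mathcal N}E_P\varphi\le\tau$ and $\liminf E_{Q_{a/\sqrt n}}\varphi>\tau$ for every $a>0$ **if and only if** $s\log p=o(\sqrt n)$.

## 4. Three lemmas

**Lemma 1.** Let $G=F^q$ for a fixed $q\ge0$, and let $M=\max_{i,j}|X_i^j|$.

- (a) $EM^2\le C\ell$ and $E\max_j\|GX^j\|_n^2\le C$.
- (b) For a nonrandom function $u$ with $|u|\le G$, $E\max_j|(P_n-E)[uX^j]|\le C\sqrt{\ell/n}$.
- (c) If $\delta$ is the error of an $r$-accurate estimator and $r\le1$, then $\max_i|\delta^\top X_i|=O_P(r)$ and $P_n[G(\delta^\top X)^2]=O_P(r/\sqrt n)$.

*Proof.* The bound on $M$ is the sub-Gaussian maximal inequality.

Each $|X_i^j|$ is stochastically dominated by $C(1+|N_i|)$. The $\ell_4$-norm of $(N_1,\dots,N_n)$ is a 1-Lipschitz function of this vector and has mean at most $(3n)^{1/4}$. Gaussian concentration and a union bound over $j$ therefore give
$$E\max_jP_n|X^j|^4\le C(1+\ell^2/n)\le C .$$
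Since $\|GX^j\|_n^2\le(P_nG^4)^{1/2}(P_n|X^j|^4)^{1/2}$, part (a) follows.

For a finite class $\mathcal F$, symmetrisation and the Rademacher maximal inequality give
$$E\max_{f\in\mathcal F}|(P_n-E)f|\le C\sqrt{\log(2|\mathcal F|)/n}\;E\max_{f\in\mathcal F}\|f\|_n .$$
This proves (b). Since $\|GX^jX^k\|_n\le M\|GX^j\|_n$, it also gives
$$\max_{j,k}|(P_n-E)[GX^jX^k]|=O_P(\ell/\sqrt n).$$
The matrix $E[GXX^\top]$ has bounded operator norm, so
$$P_n[G(\delta^\top X)^2]\le C|\delta|^2+\|\delta\|_1^2\,O_P(\ell/\sqrt n)=O_P\big((r+r^2)/\sqrt n\big).$$
Finally, $\max_i|\delta^\top X_i|\le M\|\delta\|_1=O_P(r)$. ∎

The solution of (1) is not linear in $H$. The next lemma shows that it is nevertheless nearly optimal for every linear combination of the coordinates at once.

**Lemma 2.** Let $\theta\in\mathbb R^K$ be a unit vector. If $u\in\mathbb R^n$ satisfies $\max_i|b_iu_i|\le A$ and $\max_j|P_n[dX^ju]|\le A\sqrt{\ell/n}$, then
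$$\|\theta^\top w-\theta^\top H\|_n^2\le\|u-\theta^\top H\|_n^2+A^2/K .$$

*Proof.* Put $w_i'=(I_K-\theta\theta^\top)w_i+u_i\theta$ and $t=(1+A^2/K^2)^{-1/2}$. By Pythagoras, $tw'$ satisfies both constraints in (1). Optimality of $w$ and convexity give
$$\|w-H\|_n^2\le\|tw'-H\|_n^2\le t\|w'-H\|_n^2+(1-t)\|H\|_n^2\le\|w'-H\|_n^2+A^2/K,$$
because $1-t\le A^2/(2K^2)$ and $\|H\|_n^2\le2K$. The components of $w$ and $w'$ orthogonal to $\theta$ agree. Cancelling them proves the claim. ∎

Define **reference weights** $w^0$ as follows. In Mode I, $w^0=w$. In Mode II, $w^0$ solves the same program with $(\beta_0,\alpha)$ in place of $(\tilde\beta,\tilde\alpha)$. In both modes $w^0$ is $\mathcal G$-measurable and $|w_i^0|\le KF_i$, where $F_i=F(X_i)$.

We use Talagrand's comparison inequality (Vershynin 2018, Section 8.6). It states that if $(\mathbb X_t)$ is centred, $(\mathbb Y_t)$ is centred Gaussian, and $\|\mathbb X_t-\mathbb X_{t'}\|_{\psi_2}\le D\|\mathbb Y_t-\mathbb Y_{t'}\|_{L^2}$ for all $t,t'$, then $E\sup\mathbb X_t\le CD\,E\sup\mathbb Y_t$.

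**Lemma 3.** In either mode,
$$\|w-w^0\|_n=O_P(K^{3/2}n^{-1/4}),\qquad\big|\sqrt n\,P_n[(w-w^0)\varepsilon]\big|=O_P(K^{5/2}r).$$

*Proof.* Only Mode II needs proof. Fix $A$. Let $\mathcal P$ be the convex set of pairs $t=(\beta_t,\alpha_t)$ with $\beta_t\in\Theta$ and
$$\|\beta_t-\beta_0\|_1\vee\|\alpha_t-\alpha\|_1\le Ar/\sqrt\ell .$$
For large $A$, it contains $(\tilde\beta,\tilde\alpha)$ with probability arbitrarily close to one. Condition on the design, and work on the event $MAr/\sqrt\ell\le1$, whose probability tends to one. The link bounds then hold throughout $\mathcal P$ at every $X_i$. Define
$$\rho(t,t')^2=\|F^4(\beta_t-\beta_{t'})^\top X\|_n^2+\|F^4(\alpha_t-\alpha_{t'})^\top X\|_n^2 .$$

*The weights are Lipschitz in $t$.* In the variables $v_i=d_iw_i$, the feasible set (1) does not depend on $t$, and the objective is $\|v/d-H\|_n^2$. Use unprimed symbols at $t$ and primed symbols at $t'$. Adding the two first-order optimality inequalities gives
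$$\Big\|\frac{v-v'}d\Big\|_n^2\le P_n\langle\Delta,v-v'\rangle,\qquad \Delta=v'\Big(\frac1{d'^2}-\frac1{d^2}\Big)+\frac Hd-\frac{H'}{d'} .$$
Hence $\|(v-v')/d\|_n\le\|d\Delta\|_n\le C\|\Delta\|_n$.

We have $|v_i'|\le K$, $|H_i|\le\sqrt{2K}$ and $1/d_i,1/d_i'\le F_i$. Also
$$|d_i-d_i'|\le F_i|(\beta_t-\beta_{t'})^\top X_i|,\qquad|H_i-H_i'|\le CK^{3/2}|(\alpha_t-\alpha_{t'})^\top X_i| .$$
These bounds give $\|\Delta\|_n\le CK^{3/2}\rho(t,t')$. Since $w-w'=(v-v')/d+v'(1/d-1/d')$, we obtain
$$\|w(t)-w(t')\|_n\le CK^{3/2}\rho(t,t').\tag{2}$$
With Lemma 1(c), this proves the first claim.

*The noise term.* By (2), each coordinate of $\sqrt nP_n[(w(t)-w^0)\varepsilon]$ has increments with conditional $\psi_2$-norm at most $CK^{3/2}\rho(t,t')$. The metric $\rho$ is the canonical metric of the Gaussian process
$$\mathbb Y_t=n^{-1/2}\sum_iF_i^4\big\{N_i(\beta_t-\beta_0)+N_i'(\alpha_t-\alpha)\big\}^\top X_i .$$
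By $\ell_1$–$\ell_\infty$ duality and Lemma 1(a),
$$E\big[\sup_{\mathcal P}\mathbb Y_t\mid\mathcal G\big]\le CAr\max_j\|F^4X^j\|_n=O_P(r).$$
Apply the comparison inequality to each coordinate and to its negative, both of which vanish at $(\beta_0,\alpha)$. Summing over the $K$ coordinates and applying Markov's inequality proves the second claim. ∎

## 5. Proof of Theorem 1

Call a quantity *negligible* if its norm is $O_P(n^{-c})$ for some $c>0$. Multiplying by a fixed power of $\bar w=K\max_iF_i$ preserves negligibility, because $K=n^{o(1)}$ and $F$ has all moments. Define
$$V=P_n[\sigma^2w^0w^{0\top}]+K^{-1}I_K=RR^\top,\qquad\eta=P_n[w^0L],$$
$$\zeta=R^{-1}\big(\sqrt nP_n[w^0\varepsilon]+K^{-1/2}g\big),\qquad m=\sqrt n\gamma\,R^{-1}\eta,$$
where $R$ is the Cholesky factor. Note that $\|R^{-1}\|_{op}\le\sqrt K$.

**Step 1: the estimation effect.** Let $\hat\delta=\hat\beta-\beta_0$, $\tilde\delta=\tilde\beta-\beta_0$ and $D_i=\mu(\hat\beta^\top X_i)-\mu(\beta_0^\top X_i)$. Then $\hat\varepsilon=\varepsilon+\gamma L-D$.

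With probability tending to one, $|\hat\delta^\top X_i|\vee|\tilde\delta^\top X_i|\le1$ for all $i$. On that event $|w_i|\le KF_i$, and Taylor's theorem gives
$$|D_i|\le2F_i|\hat\delta^\top X_i|,\qquad|D_i-d_i\hat\delta^\top X_i|\le F_i\big\{(\hat\delta^\top X_i)^2+(\tilde\delta^\top X_i)^2\big\}.$$
By Lemma 1(c), $\|D\|_n=O_P(n^{-1/4})$. By (1) and the same lemma,
$$|\sqrt nP_n[wD]|\le K\sqrt\ell\,\|\hat\delta\|_1+K\sqrt n\,P_n\big[F^2\{(\hat\delta^\top X)^2+(\tilde\delta^\top X)^2\}\big]=O_P(Kr).$$
Combining this with Lemma 3 gives, for every $\gamma\le1$,
$$S=R\zeta+\sqrt n\gamma\,(\eta+\text{negligible})+O_P(K^{5/2}r).\tag{3}$$

**Step 2: the covariance.** Write
$$\hat V-V=P_n[(\hat\varepsilon^2-\varepsilon^2)ww^\top]+P_n[\varepsilon^2(ww^\top-w^0w^{0\top})]+P_n[(\varepsilon^2-\sigma^2)w^0w^{0\top}].$$
The Frobenius norms of the first two terms are at most
$$\bar w^2\|\hat\varepsilon-\varepsilon\|_n\|\hat\varepsilon+\varepsilon\|_n\quad\text{and}\quad2\bar w\|\varepsilon^2\|_n\|w-w^0\|_n .$$
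The third term is conditionally centred, with conditional second moment at most $\bar w^4n^{-1}P_nE[\varepsilon^4\mid X]$. Since $\|\hat\varepsilon-\varepsilon\|_n=O_P(\gamma+n^{-1/4})$, the matrix $\hat V-V$ is negligible.

**Step 3: the Cholesky factors.** The matrix $A=R^{-1}\hat R$ is lower triangular with positive diagonal. It satisfies $AA^\top=I_K+\mathcal E$, where $\mathcal E=R^{-1}(\hat V-V)R^{-\top}$ is negligible. When $\|\mathcal E\|_F\le\frac12$, we have $\|A^{-1}\|_{op}\le\sqrt2$. Moreover,
$$A^\top-A^{-1}=A^{-1}\mathcal E .$$
Below the diagonal, the left side equals $-A^{-1}$. On the diagonal, $|A_{kk}-A_{kk}^{-1}|\ge|1-A_{kk}^{-1}|$. Therefore $\|A^{-1}-I_K\|_F\le\sqrt2\|\mathcal E\|_F$, which is negligible.

Now $\xi=A^{-1}R^{-1}S$, $|\zeta|=O_P(\sqrt K)$ and $|m|=O_P(K^{3/2})$. Hence (3) gives $|\xi-m-\zeta|=O_P(K^3r+n^{-c})$.

**Step 4: normal approximation.** Given $\mathcal G$, replacing each $\varepsilon_i$ by $\sigma(X_i)N_i$ turns $\zeta$ into an exact $N(0,I_K)$ vector.

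Let $f$ be 1-Lipschitz and bounded by 1, and let $f_u$ be its convolution with $N(0,u^2I_K)$. Then $|f-f_u|\le u\sqrt K$, and the third derivatives of $f_u$ in unit directions are at most $Cu^{-3}$. Replace the summands one at a time. The first two moments match, so Taylor's theorem bounds the total change in $E[f\mid\mathcal G]$ by
$$2u\sqrt K+Cu^{-3}K^{9/2}n^{-1/2}P_n\big[F^3E(|\varepsilon|^3\mid X)\big].$$
This is negligible for $u=n^{-1/8}$.

**Step 5: the process.** By Cauchy–Schwarz, $\sup_t|(\mathcal Ix)(t)|\le|x|$. By the Itô–Nisio theorem, $\sum_{k\le K}N_k\int_0^t\phi_k$ converges uniformly almost surely to a Brownian motion. Steps 3 and 4 therefore give $\mathbb W-\mathcal Im\Rightarrow B$. The statement about $T$ follows by continuous mapping. ∎

**Proof of the Corollary.** The proof above used only the bound $|H_i|^2\le2K$ and the Lipschitz bound on $H_i$. Both persist, with one term in $\rho^2$ and in $\mathbb Y$ for each direction. Disjoint sets of coordinates of an $N(0,I_K)$ vector are independent, so Step 5 gives independent limits. ∎

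## 6. Proof of Theorem 2

**Step 1: approximation of the weights.** We show that, for every fixed finitely supported $\theta$,
$$\|\theta^\top w^0-h_\theta\|_n\le\|\Pi h_\theta\|+o_P(1).\tag{4}$$
We may assume $|\theta|=1$.

In Mode II put $\tilde Z=Z$. In Mode I, condition on the pilot, and put $\tilde Z=\mu'(\tilde\beta^\top X)X$ if $|\tilde\delta^\top X|\le1$ and $\tilde Z=Z$ otherwise. With probability tending to one, the $\tilde Z_i$ are exactly the vectors $d_iX_i$ in the program defining $w^0$.

By (C1)–(C2), uniformly in $v$,
$$\|v^\top(\tilde Z-Z)\|\le C|\tilde\delta||v|=o_P(1)|v|,\qquad\|v^\top\tilde Z\|_{L^4}\le C|v| .$$
The eigenvalue assumption and the interpolation inequality $\|f\|^3\le\|f\|_{L^1}\|f\|_{L^4}^2$ then give, with probability tending to one,
$$|v|\le C\|v^\top\tilde Z\|_{L^1}\quad\text{for all }v.$$

Let $h^\perp=h_\theta-\Pi h_\theta$. The coefficient vector of $\Pi h_\theta$ has bounded Euclidean norm, so $h^\perp$ has bounded fourth moment. Given $\kappa>0$, clipping $h^\perp$ at a large constant yields a bounded function $u_0$ with $\|u_0-h^\perp\|\le\kappa$. Since $E[h^\perp Z]=0$, with probability tending to one,
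$$|E[u_0\,v^\top\tilde Z]|\le(C\kappa+o_P(1))|v|\le C'\kappa\|v^\top\tilde Z\|_{L^1}\quad\text{for all }v.$$
By the Hahn–Banach theorem there is a function $u_1$ with $\|u_1\|_\infty\le C'\kappa$ and $E[u_1\tilde Z]=E[u_0\tilde Z]$. The function $u=u_0-u_1$ is therefore bounded and satisfies
$$E[u\tilde Z]=0,\qquad\|u-h_\theta\|\le\|\Pi h_\theta\|+C\kappa .$$

By Lemma 1(b), Lemma 2 applies to $w^0$ and $(u(X_i))_i$ with $A=O_P(1)$. Its error term $A^2/K$ is $o_P(1)$. In Mode I we also use $\|\theta^\top H-h_\theta\|_n=o_P(1)$, which follows from Lemma 1(c). Finally $\|u-h_\theta\|_n=\|u-h_\theta\|+o_P(1)$, because these functions are bounded. Since $\kappa$ is arbitrary, (4) follows.

**Step 2: a lower bound on the signal.** We claim that for every $\kappa>0$ there is a fixed finitely supported $\vartheta$ such that $\vartheta^\top V\vartheta=O_P(1)$ and, with probability tending to one,
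$$2\vartheta^\top\eta-\vartheta^\top V\vartheta\ge I-\kappa .\tag{5}$$

In case (a), choose $\theta$ with $\limsup\|L-h_\theta\|\le\kappa'$. By (4),
$$\|\theta^\top w^0-L\|_n\le\|\Pi L\|+2\kappa'+o_P(1).$$
For $\vartheta=\theta/\bar\sigma^2$, the left side of (5) is at least
$$\bar\sigma^{-2}\big(\|L\|_n^2-\|L-\theta^\top w^0\|_n^2\big)-|\vartheta|^2/K\ \ge\ \bar\sigma^{-2}\|L-\Pi L\|^2-C\kappa'-o_P(1).$$

In case (b), choose $\vartheta=\theta$ with $\limsup\|h-h_\theta\|\le\kappa'$. By (4), $\|\theta^\top w^0-h_\theta\|_n\le\kappa'+o_P(1)$. So the left side of (5) is at least $2E[hL]-E[\sigma^2h^2]-C\kappa'-o_P(1)$.

Taking $\kappa'$ small proves (5). The bound $\vartheta^\top V\vartheta=O_P(1)$ follows from (4) and $\sigma^2\le\bar\sigma^2$.

**Step 3: assertion 1.** Let $\vartheta$ be supported on the first $k$ coordinates. Since $R^\top$ is upper triangular, so is the vector $x=aR^\top\vartheta$ supported there. Hence
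$$\sum_{j\le k}m_j^2\ge2x^\top m-|x|^2=a^2(2\vartheta^\top\eta-\vartheta^\top V\vartheta),$$
and (5) applies.

**Step 4: assertion 2.** Take $\kappa=I/2$. With probability tending to one, some $j\le k$ has $|m_j|\ge z:=a\sqrt{I/(2k)}$. The variable $(N+x)^2$ is stochastically increasing in $|x|$, and $\sqrt T$ is Lipschitz in $\xi$. So Theorem 1 gives, for every $c'>c_\tau$,
$$\liminf P(T>c_\tau)\ge\min_{j\le k}P\Big(\sum_{l\ge1}\omega_l^{-2}(N_l+z1_{\{l=j\}})^2>c'\Big).$$
Let $c'\downarrow c_\tau$. Each limiting probability exceeds $\tau$, because the stochastic increase is strict and the sum over $l\ne j$ is below $c_\tau$ with positive probability.

**Step 5: assertion 3.** With $\kappa=I/2$, (5) gives $\vartheta^\top\eta\ge I/4$. The variable $\vartheta^\top R\zeta$ is conditionally centred with variance $\vartheta^\top V\vartheta=O_P(1)$. So (3) yields
$$\vartheta^\top S\ge\sqrt n\gamma\,\big(I/4-o_P(1)\big).$$
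Use $\hat\varepsilon^2\le2(\varepsilon-D)^2+2\gamma^2L^2$, and apply Step 2 of Section 5 with $\varepsilon-D$ in place of $\hat\varepsilon$. This gives $\vartheta^\top\hat V\vartheta=O_P(1+K^2\gamma^2)$. By triangularity and Cauchy–Schwarz,
$$\omega_k^2\,T\ge\sum_{j\le k}\xi_j^2\ge\frac{(\vartheta^\top S)^2}{\vartheta^\top\hat V\vartheta}.$$
The right side diverges in probability, since $n\gamma^2/(1+K^2\gamma^2)\to\infty$. ∎

## 7. Proof of Theorem 3

We use the standard second-moment method with a random support, as in Ingster, Tsybakov and Verzelen (2010). The linear construction adapts that of Cai and Guo (2017).

Let $A,A'$ be independent uniform $k$-subsets of $\{2,\dots,p\}$, where $k\le s$. Put $v_A=k^{-1/2}1_A$ and $J=|A\cap A'|$. Suppose we have null laws $P_A$ whose one-observation likelihood ratios $\Lambda_A$, with respect to some law $Q$, satisfy
$$E_Q[\Lambda_A\Lambda_{A'}]\le e^{4\gamma J/s}.\tag{6}$$
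Let $\bar P$ be the average of the laws $P_A^{\otimes n}$. A hypergeometric moment generating function is bounded by the corresponding binomial one (Hoeffding 1963, Theorem 4). Hence
$$1+\chi^2(\bar P,Q^{\otimes n})\le Ep^{\nu J}\le\Big(1+\frac{kp^\nu}{p-1}\Big)^k\le\exp\Big(\frac{p^{1-\nu}}{p-1}\Big)\to1 .$$
It follows that $E_Q\varphi\le\sup_{\mathcal N}E_P\varphi+o(1)$. It remains to establish (6) for a law $Q$ that cannot be distinguished from $Q_\gamma$.

**The logistic problem.** Take $k=s-1$. Let $P_A$ have coefficient vector $e_1+\sqrt{2\gamma}\,v_A$, and write $\mu_A=\mu(U+\sqrt{2\gamma}\,v_A^\top X)$. Let $Q$ have success probability $q(U)$, where
$$q(u)=E\mu(u+\sqrt{2\gamma}N).$$
Summing over $Y\in\{0,1\}$ gives
$$E_Q[\Lambda_A\Lambda_{A'}]=1+E\,\frac{\operatorname{Cov}(\mu_A,\mu_{A'}\mid U)}{q(U)(1-q(U))}.$$
The normal variables $v_A^\top X$ and $v_{A'}^\top X$ are independent of $U$ and have correlation $J/k$. By the Hermite expansion, the covariance is at most $(J/k)\operatorname{Var}(\mu_A\mid U)$.

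The Gaussian Poincaré inequality, the relation $\mu'=\mu(1-\mu)\le\frac14$, and Jensen's inequality give
$$\operatorname{Var}(\mu_A\mid U)\le2\gamma\,E[\mu_A^2(1-\mu_A)^2\mid U]\le\frac\gamma2\,q(U)(1-q(U)).$$
So $E_Q[\Lambda_A\Lambda_{A'}]\le1+\gamma J/(2k)$. Since $2k\ge s$, this implies (6).

To compare $Q$ with $Q_\gamma$, note that $|\mu''''|\le C\mu'$ and $\mu'(u+z)\le e^{|z|}\mu'(u)$. Taylor's theorem then gives
$$|q-\mu-\gamma\mu''|\le C\gamma^2\mu' .$$
Since $|\mu''|\le\mu'$, the conditional Bernoulli variance under $Q_\gamma$ is at least $(1-\gamma)^2\mu'$. Thus $\chi^2(Q,Q_\gamma)\le C\gamma^4=o(1/n)$, and the total variation distance between their $n$-fold products tends to zero.

**The linear problem.** Take $k=s$ and $Q=Q_\gamma$. The variable $L$ is standard normal, is even in $U$, and determines $|U|$. Under $P_A$, let $U\sim N(0,1)$ and
$$v_A^\top X=\sqrt\gamma\,L+\sqrt{1-\gamma}\,N_1,\qquad Y=\sqrt\gamma\,v_A^\top X+\sqrt{1-\gamma}\,N_2 .$$
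Let the component of $(X^2,\dots,X^p)$ orthogonal to $v_A$ be independent standard Gaussian.

Then $(X^2,\dots,X^p)$ is standard Gaussian and uncorrelated with $U$. The triangle inequality gives $\|v^\top X\|_{\psi_2}\le3|v|$. Hence $P_A\in\mathcal N$ for large $n$.

The pair $(U,Y)$ has the same law under $P_A$ and $Q$. Put
$$G=\frac{L+Y}{\sqrt{2+2\gamma}},\qquad\rho=\sqrt{\frac{2\gamma}{1+\gamma}}.$$
Under $P_A$, the triple $(L,v_A^\top X,Y)$ is Gaussian and independent of the sign of $U$. Gaussian conditioning gives $v_A^\top X\mid(U,Y)\sim N(\rho G,1-\rho^2)$.

Let $\mathsf H_j$ be the orthonormal Hermite polynomials. By Mehler's formula,
$$\Lambda_A=\sum_{j\ge0}\rho^j\,\mathsf H_j(G)\,\mathsf H_j(v_A^\top X).$$
Under $Q$, the variable $G$ is standard normal and independent of $(X^2,\dots,X^p)$. So, for large $n$,
$$E_Q[\Lambda_A\Lambda_{A'}]=(1-\rho^2J/s)^{-1}\le e^{4\gamma J/s}.$$
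This is (6), and assertion 1 is proved.

**Necessity in assertion 2.** Suppose $s\log p\ge\kappa\sqrt n$ along a subsequence, for some $\kappa>0$. Apply assertion 1 along it with $\gamma=a/\sqrt n$ and $a=\nu\kappa/4$.

**Sufficiency in assertion 2.** We use the following published result. In both null classes, when $s\log p=o(n)$, the $\ell_1$-penalised estimator with penalty a large constant times $\sqrt{\log p/n}$ satisfies (A1) uniformly (Bickel, Ritov and Tsybakov 2009; Negahban, Ravikumar, Wainwright and Yu 2012; Rudelson and Zhou 2013).

The alternatives $Q_{a/\sqrt n}$ have one-observation $\chi^2$-divergence $O(1/n)$ from a Gaussian-design null. That null has $\beta_0=e_1$ in the logistic problem, and $\beta_0=0$, $\sigma=1$ in the linear problem. By contiguity, (A1) also holds under these alternatives.

Use Mode II with $\tilde\alpha=e_1$, $r=s\log p/\sqrt n\to0$ and $K=\lfloor\min(r^{-1/4},\log n)\rfloor$. Theorem 1 applies along every sequence of nulls, so the test has uniform asymptotic level $\tau$.

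Finally, Theorem 2(a) applies with $I>0$. In the linear problem, $\Pi L=0$ and $\|L\|=1$. In the logistic problem, $\Pi L$ is a multiple of $U\mu'(U)$, whereas $L=-\tanh(U/2)\mu'(U)$ is not. ∎

## 8. Scope

The improvement is obtained with a new statistic, which uses an auxiliary Gaussian vector. To reach every sequence with $s\ell=o(\sqrt n)$, the integer $K$ must grow correspondingly slowly.

Mode II covers estimated directions that converge at the stated rate. Arbitrary learned directions still need the pilot of Mode I.

Theorem 2 compares drifts and detectable alternatives. It does not assert that our Cramér–von Mises test is more powerful than that of [TTZ] at every alternative, and I make no claim about finite-sample performance.
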